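\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Global flexibility of stratified and axisymmetric steady flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constantin, Drivas and Ginsberg proved that, under two spectral hypotheses, a non-degenerate solution of $L\psi=F(\psi)+G(x,y,\psi)$ can be carried to any nearby domain by a diffeomorphism with prescribed Jacobian close to one. We prove global versions of this theorem for flows without stagnation points. For a class of variable-coefficient equations in periodic channels, neither smallness nor a spectral hypothesis is needed. For the Boussinesq and the three-dimensional axisymmetric Euler equations the result is sharp: non-overturning flows exist for all walls and all Jacobians if and only if the temperature, respectively the pressure, satisfies the sign condition of the known Liouville theorems. For arbitrary $L$ and $G$ on an annular domain, we identify the optimal spectral hypothesis and show that the deformation can lose compactness only through a reversal of the flow at a point.
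\end{abstract}
\maketitle

\section{Introduction}

This paper concerns large deformations of steady ideal flows. The stream functions of planar Euler and Boussinesq flows, and of axisymmetric Euler flows and magnetohydrostatic equilibria, are governed by equations of the form
\begin{equation}\label{main}
L\psi=F(\psi)+G(x,y,\psi)\quad\text{in }D.
\end{equation}
The elliptic operator $L$ and the function $G$ are given, while $F$ is free. Following Wirosoetisno and Vanneste \cite{WV}, one fixes a function $\psi_0$ on a domain $D_0$ and looks for a diffeomorphism $\gamma:D_0\to D$ such that
\begin{equation}\label{ansatz}
\psi=\psi_0\circ\gamma^{-1},\qquad \det\nabla\gamma=\rho,
\end{equation}
gives a solution of \eqref{main}. The main theorem of Constantin, Drivas and Ginsberg \cite[Theorem 3.1]{CDG} produces $\gamma$ when $\psi_0$ is a non-degenerate solution of a nearby equation, $D$ is close to $D_0$, $\rho$ is close to $1$, and two linear problems attached to $\psi_0$ are solvable. Two questions remain.
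\begin{itemize}
\item \textit{Existence:} For which equations can $D$ and $\rho$ be arbitrary?
\item \textit{Breakdown:} For the other equations, what can stop the deformation?
\end{itemize}

Theorem \ref{thmV} answers the first question for a class of equations in channels. It requires only that the coefficients of $\pa_x^2$ and $\pa_x$ in $L$ be independent of $y$, and that $\pa_yG\le0$. For the two fluid systems below, we prove that this sign condition is also necessary. Theorem \ref{thmC} answers the second question for all $L$ and $G$ on annular domains. Unless the branch of solutions returns to the initial data, it can end only if opposite flow directions collide at a point. Neither stagnation nor blow-up can occur without such a reversal. This is the geometry of the current sheets expected in magnetic relaxation \cite{M}.

The closest earlier results are perturbative. Besides \cite{WV,CDG}, they include the local descriptions of the set of non-stagnant Euler flows by Choffrut and \v{S}ver\'ak \cite{CS} and by Danielski and Shnirelman \cite{DS}. Flows with stagnation points behave differently; see \cite{DGN,EH}. The difficulty with large data is that $F$ is an unknown for which no bound or sign is available. Elliptic estimates and Hopf's lemma therefore give no control of $|\nabla\psi|$ from either side. We obtain this control from the Jacobian constraint.

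We fix some terminology. Domains are compact, and domains and functions are smooth up to the boundary unless stated otherwise. Let $\T=\R/\mathbb Z$ and $Q=\T\times[0,1]$. A domain in the plane or in a flat cylinder is \emph{annular} if it is diffeomorphic to $Q$. A \emph{channel} is a domain
\[
D=\{(x,y): x\in\R/\ell\mathbb Z,\ b_0(x)\le y\le b_1(x)\},\qquad b_0<b_1,\quad \ell>0 .
\]
A function $\psi$ on an annular domain is \emph{non-stagnant} if it equals $0$ on one wall (the bottom, in a channel), equals $1$ on the other, and $\nabla\psi\neq0$ everywhere. Then $0<\psi<1$ in the interior, and each level set is a closed curve. In a channel, such a $\psi$ is \emph{non-overturning} if $\psi_y>0$. Below, $D_0$ is any annular domain.

\begin{center}\textbf{Two-dimensional Boussinesq equations}\end{center}

The fields $u=\nabla^\perp\psi=(-\psi_y,\psi_x)$ and $\theta=\Theta(\psi)$ solve
\[
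u\cdot\nabla u=-\nabla p+\theta e_2,\qquad u\cdot\nabla\theta=0,\qquad \nabla\cdot u=0
\]
for some pressure $p$ provided that
\begin{equation}\label{bous}
\Delta\psi=F(\psi)+y\,\Theta'(\psi).
\end{equation}

\begin{theorem}[Global flexibility of Boussinesq flows]\label{thmB}
For $\Theta\in C^\infty[0,1]$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Theta'\le0$.
\item[(b)] For every channel $D$, every non-stagnant $\psi_0$ on $D_0$ and every $\rho>0$ with $\int_{D_0}\rho=|D|$, there are $\gamma$ and $F$ such that \eqref{ansatz} defines a non-overturning solution of \eqref{bous}.
\end{itemize}
If {\rm(a)} holds, then $(\psi,F)$ is unique among all non-stagnant solutions of the form \eqref{ansatz}.
\end{theorem}

The function $\psi_0$ need not solve any equation. By comparison, \cite[Theorem 1.5]{CDG} concerns small perturbations of a shear flow.

Condition (a) is the hypothesis of the Liouville theorem \cite[Theorem 1.4]{CDG}; see \cite{NPP} for non-shear steady flows in a straight channel. Thus the condition which makes straight channels rigid is exactly the one which makes all channels flexible. It allows westward flows on the $\beta$-plane, for which $\Theta'=-\beta$. Overturning of stably stratified flow over tall obstacles is familiar from Long's linear model \cite{L}. The obstruction found here applies to all $F$ at once.

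\begin{center}\textbf{Three-dimensional axisymmetric Euler}\end{center}

A \emph{pipe} is a channel $D$ in the variables $(x,y)=(z,r)$ with $b_0>0$, rotated about the $z$-axis. The field $u=r^{-1}e_\varphi\times\nabla\psi+r^{-1}S(\psi)e_\varphi$ solves the steady Euler, or magnetohydrostatic, equations $(\nabla\times u)\times u=\nabla\Pi(\psi)$, $\nabla\cdot u=0$ provided that the Grad--Shafranov equation holds:
\begin{equation}\label{GS}
\psi_{zz}+\psi_{rr}-\frac1r\psi_r=F(\psi)-r^2\Pi'(\psi),\qquad F=-SS'.
\end{equation}
Every $F$ arises from a swirl $S$, namely $S(t)^2=c-2\int_0^tF$ with $c$ large.

\begin{theorem}[Global flexibility of pipe flows]\label{thmP}
For $\Pi\in C^\infty[0,1]$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Pi'\ge0$.
\item[(b)] For every pipe $D$, every non-stagnant $\psi_0$ on $D_0$ and every $\rho>0$ with $\int_{D_0}\rho=\int_Ddz\,dr$, there are $\gamma$ and $F$ such that \eqref{ansatz} defines a non-overturning solution of \eqref{GS}.
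\end{itemize}
If {\rm(a)} holds, then {\rm(b)} remains true when area and Jacobian are measured with any smooth positive density $\varpi\,dz\,dr$ on $D$. For $\varpi=1/r$, the pair $(\psi,F)$ is unique among all non-stagnant solutions of this form.
\end{theorem}

Again (a) is the hypothesis of a Liouville theorem, \cite[Theorem 1.6]{CDG}. The local result \cite[Theorem 1.7]{CDG} requires small corrugations and an inequality between pressure and swirl. For constant $\Pi$, Theorem \ref{thmP} gives force-free fields with nested flux surfaces and prescribed Jacobian in every pipe.

We do not treat the case, allowed in \cite{CDG}, of a disc with one stagnation point, and we do not track finite regularity. When (a) fails, we do not decide whether overturning solutions always exist.

\section{Rigidity: Uniqueness and Non-existence}

We first show that the sign conditions rule out overturning. The proof is a version of the sliding method \cite{BN}, which was applied to straight channels in \cite{HN,CDG}.

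\begin{lemma}\label{mono}
Let $\psi$ be a non-stagnant solution of $\Delta\psi+f(y)\psi_y=F(\psi)+G(y,\psi)$ in a channel, where $f'\ge0$ and $G_y\le0$. Then $\psi_y>0$.
\end{lemma}

\begin{proof}
Let $\bar\psi(x,y)=\max\{\psi(x,y'):b_0(x)\le y'\le y\}$. For $s>0$ put
\[
W_s=\psi(x,y+s)-\bar\psi(x,y)\quad\text{on }\{b_0\le y\le b_1-s\}.
\]
This function is positive where $y=b_0$ or $y=b_1-s$. Suppose that $W_s\le0$ somewhere for some $s>0$, and take the largest such $s$. Then $W_s\geq 0$, and $W_s$ has a zero in $\Omega=\{b_0<y<b_1-s\}$.

Let $\phi\in C^2$ touch $\bar\psi$ from above at $(x,y)\in\Omega$, and write $\bar\psi(x,y)=\psi(x,y')$ with $b_0(x)<y'\le y$. Since $\bar\psi$ is nondecreasing in $y$, we have $\phi_y(x,y)\ge0$. A vertical translate of $\phi$ touches $\psi$ from above at $(x,y')$. Hence, at $(x,y)$,
\[
\Delta\phi+f(y+s)\phi_y\ \ge\ \Delta\phi+f(y')\phi_y\ \ge\ F(\bar\psi)+G(y',\bar\psi)\ \ge\ F(\bar\psi)+G(y+s,\bar\psi).
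\]
Thus $\Delta W_s+f(y+s)\pa_yW_s\le CW_s$ in $\Omega$ in the viscosity sense. Hopf's proof of the strong maximum principle applies to such supersolutions. It gives $W_s=0$ on a component of $\Omega$, contradicting positivity on the boundary.

Therefore $\psi_y\ge0$. Differentiating the equation in $y$ and using the strong maximum principle, we get $\psi_y>0$ in the interior. On the walls, $\nabla\psi$ is a non-zero normal vector, so $\psi_y\ne0$ there too.
\end{proof}

For non-overturning $\psi$ we use Dubreil-Jacotin's height function $h$, defined by $\psi(x,h(x,t))=t$. At corresponding points,
\begin{equation}\label{hod}
\nabla\psi=\frac{(-h_x,1)}{h_t},\qquad dx\,dt=\psi_y\,dx\,dy,\qquad
\Delta\psi=\pa_t\Big(\frac{1+h_x^2}{2h_t^2}\Big)-\pa_x\Big(\frac{h_x}{h_t}\Big).
\end{equation}

\begin{prop}[Uniqueness]\label{uniq}
If $\Theta'\le0$, a non-stagnant solution $(\psi,F)$ of \eqref{bous} in a channel is determined by the function $t\mapsto|\{\psi<t\}|$. If $\Pi'\ge0$, a non-stagnant solution $(\psi,F)$ of \eqref{GS} in a pipe is determined by $t\mapsto\int_{\{\psi<t\}}r^{-1}dz\,dr$.
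\end{prop}

\begin{proof}
By Lemma \ref{mono} the solutions are non-overturning. In a pipe, set $\kappa=\log h$. By \eqref{hod}, equations \eqref{bous} and \eqref{GS} say, respectively, that the variational derivatives of
\[
\iint\Big(\frac{1+h_x^2}{2h_t}-\frac12\Theta'(t)h^2\Big)dx\,dt,\qquad
\iint\Big(\frac{e^{-2\kappa}+\kappa_z^2}{2\kappa_t}+\frac12\Pi'(t)e^{2\kappa}\Big)dz\,dt
\]
equal $F(t)$. Take two solutions with the same data. The difference of their functions $h$, respectively $\kappa$, vanishes at $t=0,1$ and has mean zero for each $t$. So the functional, restricted to the segment joining them, has zero derivative at both ends. Both integrands are convex. Moreover $(1+h_x^2)/h_t$ is strictly convex in $(h_x,h_t)$, and $e^{-2\kappa}/\kappa_t$ is strictly convex in $(\kappa,\kappa_t)$. Hence the difference vanishes.
\end{proof}

For the opposite sign there may be no solution. The error term below lets us treat both systems together.

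\begin{prop}[Non-existence]\label{nonex}
Suppose that $\Theta'>0$ somewhere. There are a channel $D\subset\T\times[-1,2]$ and a smooth function $M$, with $M'>0$, $M(0)=0$ and $M(1)=|D|$, for which the following holds. For all sufficiently large $g$, there are no $F$ and non-overturning $\psi$ such that $|\{\psi<t\}|=M(t)$ for all $t\in[0,1]$ and
\begin{equation}\label{geq}
\Delta\psi=F(\psi)+g\,y\,\Theta'(\psi)+\cR,\qquad |\cR|\le4\max|\Theta'|+\psi_y .
\end{equation}
\end{prop}

\begin{proof}
We use a thin undulating channel. One integral identity forces the heavy fluid to collect at the crest, and a second one forbids this.

Fix $[t_1,t_2]\subset(0,1)$, with $t_1<t_2$, on which $\Theta'>0$. Let $x\in[-\frac12,\frac12]$ and $b(x)=\cos2\pi x$. For small $\delta>0$ put
\[
D=\{b\le y\le b+\delta\},\qquad \eta=(y-b)/\delta,\qquad M=\delta\lambda .
\]
Here $\lambda$ is an increasing diffeomorphism of $[0,1]$ within $\delta^2$ of the continuous function which is $0$ on $[0,t_1]$, linear on $[t_1,t_2]$ and $1$ on $[t_2,1]$. Suppose that for every small $\delta$ there are solutions with arbitrarily large $g$. We take $g$ large depending on $\delta$, and then let $\delta\to0$. Constants $C$ are independent of $\delta$ and $g$, and constants $C_\delta$ are independent of $g$.

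\emph{Step 1.} Write $h=b+\delta H$, so that $0\le H\le1$ and $\int H\,dx=\lambda(t)$. With a standard mollifier $\varrho_\delta$ in $x$, let
\[
H_*=\mathbf 1_{\{2|x|<\lambda(t)\}},\qquad \tilde H=(1-\delta)\,\varrho_\delta*H_*+\delta\lambda,\qquad \tilde h=b+\delta\tilde H .
\]
Then $\tilde h$ is smooth, $\tilde h_t>0$ and $\|\tilde H-H_*\|_{L^1}\le C\delta$. Also $h-\tilde h$ vanishes at $t=0,1$ and has mean zero in $x$. Multiply \eqref{geq} by $h-\tilde h$, integrate in $dx\,dt$ and use \eqref{hod}. The function $F$ drops out. With $e=\frac12|\nabla\psi|^2$ we find
\[
\iint\Big(e\tilde h_t+\frac{h_x^2}{2h_t}\Big)=g\iint\Theta'h(h-\tilde h)+\iint\Big(\frac{1+2h_x\tilde h_x}{2h_t}+\cR(h-\tilde h)\Big).
\]
The last integrand is at most $C_\delta(1+\sqrt e)\le\frac12e\tilde h_t+C_\delta$. Since $\iint h_x^2/h_t=\int_D\psi_x^2$, we obtain
\[
\frac12\iint e\tilde h_t+\frac12\int_D\psi_x^2\le g\delta\iint\Theta'h(H-\tilde H)+C_\delta .
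\]
Now $h=b+O(\delta)$, $\int_D\psi_y=1$ and $\int_D\psi_y|\nabla\psi|=\iint\sqrt{2e}$. For $g$ large it follows that
\begin{equation}\label{three}
\int_D\psi_x^2\le Cg\delta,\qquad \int_D(1+\psi_y)|\nabla\psi|\le C_\delta\sqrt g,\qquad \iint\Theta'b\,(H-H_*)\ge-C\delta .
\end{equation}

For $t\notin[t_1,t_2]$ we have $\int|H-H_*|\,dx\le2\delta^2$. For every $t$,
\[
\int b\,(H-H_*)\,dx=-\int|b-\cos\pi\lambda(t)|\,|H-H_*|\,dx .
\]
The sets $\{|b-c|<\ve\}$ have measure at most $C\sqrt\ve$, uniformly in $c$. So the last inequality in \eqref{three} gives $\|H-H_*\|_{L^1}\to0$. By Fubini's theorem this norm equals $\iint|\psi-\lambda^{-1}(2|x|)|\,dx\,d\eta$. Therefore
\begin{equation}\label{limit}
\psi\to\Psi(x):=t_1+2(t_2-t_1)|x|\quad\text{in }L^1(dx\,d\eta)\quad\text{as }\delta\to0 .
\end{equation}

\emph{Step 2.} Fix $\beta=\alpha^4$, where $0\le\alpha\in C_c^\infty(-\frac12,0)$ and $\alpha\not\equiv0$. Note that $b'\ge c>0$ on the support of $\alpha$. The function $\chi=\delta\beta(x)\eta(1-\eta)$ vanishes on the walls, and
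\[
\chi_x=\delta\beta'\eta(1-\eta)+\beta b'(2\eta-1),\qquad
\chi_{xy}=\beta'(1-2\eta)+\frac{2\beta b'}\delta\ge\frac{c\alpha^4}\delta-C\alpha^3\ge-C\delta^3 .
\]
Multiply \eqref{geq} by $\nabla^\perp\chi\cdot\nabla\psi$ and integrate over $D$. The field $\nabla^\perp\chi$ is divergence-free and tangent to the walls, so $F$ drops out again:
\[
\int_D\chi_{xy}\psi_x^2+g\int_D\Theta(\psi)\chi_x
=\int_D\Big(\chi_{xy}\psi_y^2+(\chi_{xx}-\chi_{yy})\psi_x\psi_y+\cR\,\nabla^\perp\chi\cdot\nabla\psi\Big).
\]
By \eqref{three} the right side is at most $C_\delta\sqrt g$, and the first term on the left is at least $-Cg\delta^4$. For $g$ large we conclude that
\[
\delta^2\iint\Theta(\psi)\beta'\eta(1-\eta)\,dx\,d\eta+\delta\iint\Theta(\psi)\beta b'(2\eta-1)\,dx\,d\eta\le C\delta^4 .
\]

Truncating $\psi$ to $[t_1,t_2]$ changes it on a set of $dx\,d\eta$-measure at most $2\delta^2$, and makes $\Theta(\psi)$ nondecreasing in $\eta$. Hence the second integral is at least $-C\delta^2$, and so the first is at most $C\delta$. But by \eqref{limit} the first integral converges to
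\[
\frac16\int\Theta(\Psi)\beta'\,dx=\frac{t_2-t_1}3\int\beta\,\Theta'(\Psi)\,dx>0 .
\]
This is a contradiction.
\end{proof}

\section{Flexibility: Large Deformations}

We turn to the general equation \eqref{main}. The \emph{data} consist of an annular domain $D$, an operator
\[
L=a^{ij}\pa_i\pa_j+c^i\pa_i,\qquad (\pa_1,\pa_2)=(\pa_x,\pa_y),
\]
with $a$ symmetric and positive definite, a function $G(x,y,t)$ on $D\times[0,1]$, a density $\varpi>0$ on $D$, and a function $M$ on $[0,1]$ with
\[
m:=M'>0,\qquad M(0)=0,\qquad M(1)=\int_D\varpi .
\]

\noindent\textbf{Problem:} \emph{Find a non-stagnant $\psi$ and a function $F$ which satisfy \eqref{main} and}
\begin{equation}\label{area}
\int_{\{\psi<t\}}\varpi=M(t),\qquad 0\le t\le1 .
\end{equation}

This is equivalent to the deformation problem, by the following classical use of action--angle variables.

\begin{lemma}\label{jac}
Let $\psi_0$ on $D_0$ and $\psi$ on $D$ be non-stagnant, let $\rho>0$, and put $M(t)=\int_{\{\psi_0<t\}}\rho$. Then \eqref{area} holds if and only if $\psi=\psi_0\circ\gamma^{-1}$ for a diffeomorphism $\gamma:D_0\to D$ with $(\varpi\circ\gamma)\det\nabla\gamma=\rho$.
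\end{lemma}

\begin{proof}
If $\gamma$ exists, \eqref{area} follows by a change of variables. Conversely, \eqref{area} says that the flow of $\varpi^{-1}\nabla^\perp\psi$ has period $m(t)$ on $\{\psi=t\}$. Let $\vartheta\in\T$ be the time elapsed from a fixed gradient line of $\psi$, divided by the period. Then $(\vartheta,\psi):D\to Q$ is a diffeomorphism and $\varpi\,dx\wedge dy=m(\psi)\,d\psi\wedge d\vartheta$. Define $\vartheta_0$ from $(\psi_0,\rho)$ in the same way, and take $\gamma=(\vartheta,\psi)^{-1}\circ(\vartheta_0,\psi_0)$.
\end{proof}

Our first hypothesis involves only the vertical dependence of the equation.

\medskip\noindent Hypothesis \textbf{(V)}: $D$ is a channel, $\pa_ya^{11}=\pa_yc^1=0$, and $\pa_yG(x,y,t)\le0$.

\begin{theorem}[Deformations of arbitrary size]\label{thmV}
Under {\rm\textbf{(V)}}, the Problem has a smooth non-overturning solution for all $\varpi$ and $M$.
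\end{theorem}

Nothing is assumed about $a^{12}$, $a^{22}$, $c^2$ beyond ellipticity, nor about the dependence of the data on $x$ and $t$.

For general data we start from a solution $(\psi_0,F_0)$. Put $\Lambda=F_0'(\psi_0)+G_t(x,y,\psi_0)$ and
\[
P\phi(t)=\oint_{\{\psi_0=t\}}\phi\,\frac{\varpi\,d\ell}{|\nabla\psi_0|},
\]
where $d\ell$ is arc length. Let $C^2_0$ be the space of $C^2$ functions vanishing on the walls.

\medskip\noindent Hypothesis \textbf{(H)}: If $\phi\in C^2_0$, $P\phi=0$ and $(L-\Lambda)\phi$ is a function of $\psi_0$, then $\phi=0$.

\medskip
This replaces two hypotheses of \cite{CDG}. Their (H1) says that $L-\Lambda$ is invertible with Dirichlet conditions. Their (H3) implies that every smooth function on $[0,1]$ vanishing at the endpoints equals $P(L-\Lambda)^{-1}[f(\psi_0)]$ for some H\"older continuous $f$. Their (H2) is automatic for non-stagnant flows.

Along a smooth path of data we identify the domains by a smooth family of diffeomorphisms. We say that a sequence of non-stagnant functions $\psi_n$ \emph{reverses} if there are points $z_n,z_n'$ with
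\[
|z_n-z_n'|\to0,\qquad \nu_n(z_n)+\nu_n(z_n')\to0,\qquad\text{where }\nu_n=\nabla\psi_n/|\nabla\psi_n| .
\]
This notion does not depend on the identification.

\begin{theorem}[Continuation up to reversal]\label{thmC}
Let $\psi_0$ solve the Problem for arbitrary data on an annular domain.
\begin{enumerate}
\item Hypothesis {\rm\textbf{(H)}} holds if and only if, along every smooth path of data starting from the given data at $\tau=0$, there are solutions $\psi_\tau$ for small $\tau$ with $\|\psi_\tau-\psi_0\|_{C^2}=O(\tau)$. It follows from {\rm(H1)} and {\rm(H3)}.
\item Assume {\rm\textbf{(H)}} and fix such a path, $\tau\in[0,1]$. Let $\mathcal C$ be the connected component of $(0,\psi_0)$ in the set of solutions $(\tau,\psi)\in[0,1]\times C^2$. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $\mathcal C$ contains a solution for every $\tau\in[0,1]$;
\item[(ii)] $\mathcal C$ contains a second solution with $\tau=0$;
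\item[(iii)] $\mathcal C$ contains a sequence which reverses.
\end{itemize}
\end{enumerate}
\end{theorem}

\noindent\textbf{Normalization.} In a channel, the map $(x,y)\mapsto(X(x),Y(x,y))$ with
\[
X'=\frac{\int_{b_0}^{b_1}\varpi\,dy}{\int_D\varpi},\qquad Y=\frac{\int_{b_0}^{y}\varpi\,dy'}{\int_{b_0}^{b_1}\varpi\,dy'}
\]
takes $D$ to $Q$ and $\varpi\,dx\,dy$ to a multiple of Lebesgue measure. It replaces $a^{11}$ and $c^1$ by $a^{11}X'^2$ and $a^{11}X''+c^1X'$. Thus it preserves \textbf{(V)}, as well as the sign of $\psi_y$. A general annular domain is first mapped to $Q$ by any diffeomorphism. So we may assume that
\begin{equation}\label{norm}
D=Q,\qquad\varpi=1,\qquad M(1)=1 .
\end{equation}

\begin{remark}
Hypothesis \textbf{(H)} is strictly weaker than (H1) and (H3). For example, take $L=\Delta$, $G=\pi^2(y-t)$ and $\psi_0=y$ on $Q$. Then \textbf{(H)} holds, although $\sin\pi y$ violates (H1).

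All normalized data can be joined by a segment to the \emph{trivial data} $L=\Delta$, $G=0$, $m=1$. There $\psi_0=y$ satisfies \textbf{(H)}, and it is the only solution by Proposition \ref{uniq}. Hence, for any data, either the Problem is solvable or a reversal occurs along this segment.
\end{remark}

Both theorems rest on the following estimate, in which nothing is assumed about the size of $F$.

\begin{prop}[A priori bounds]\label{apriori}
Assume \eqref{norm}, and let $\psi$ be a non-overturning solution. Suppose that either {\rm\textbf{(V)}} holds or $|\psi_x|\le K\psi_y$. Then
\[
\psi_y\ge1/C,\qquad\|\psi\|_{C^k}\le C_k\quad\text{for all }k .
\]
The constants depend only on bounds for the data and their derivatives, on positive lower bounds for $a$ and $m$, and in the second case on $K$.
\end{prop}

Appendix \ref{appA} eliminates $F$ and turns the Problem into a fixed point equation for a compact map. Proposition \ref{apriori} is proved in Appendix \ref{appB}, and the two theorems in Appendix \ref{appC}. Appendix \ref{appD} states the classical results that we use.

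\section{Applications to Fluid Systems}

\subsection{Proof of Theorem \ref{thmB}}
If $\Theta'\le0$, then $L=\Delta$ and $G=y\Theta'(t)$ satisfy \textbf{(V)}. Theorem \ref{thmV} and Lemma \ref{jac} give (b), and Proposition \ref{uniq} gives uniqueness.

If (a) fails, take $D$ and $M$ from Proposition \ref{nonex}. Dilate $D$ by a factor $R$, and let $\psi_0=y$ and $\rho=R^2M'(y)$ on $Q$. (These can be transported to any other $D_0$.) If $\psi$ were as in (b), then $\psi(Rx,Ry)$ would have area function $M$ and solve \eqref{geq} with $g=R^3$ and $\cR=0$. This is impossible for large $R$. \qed

\subsection{Proof of Theorem \ref{thmP}}
If $\Pi'\ge0$, then $L=\Delta-y^{-1}\pa_y$ and $G=-y^2\Pi'(t)$ satisfy \textbf{(V)}, and we conclude as before.

If (a) fails, apply Proposition \ref{nonex} to $\Theta=-\Pi$, and make $D$ into a pipe by setting $z=x$, $r=R+y$. Let $\psi_0=y$ and $\rho=M'(y)$ on $Q$. After $R^2\Theta'$ is absorbed into $F$, equation \eqref{GS} becomes \eqref{geq} with
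\[
g=2R,\qquad \cR=y^2\Theta'(\psi)+\frac{\psi_y}{R+y}.
\]
So (b) fails for large $R$. \qed

\appendix

\section{Streamline Integrals}\label{appA}

Assume \eqref{norm}. The idea of recovering $F$ from an average over streamlines goes back to Grad, Hu and Stevens \cite{GHS}. What matters here is that the resulting formula gains a derivative.

Let $\psi\in C^2(Q)$ be non-stagnant. Write
\[
\xi=\nabla\psi,\qquad A=a\xi\cdot\xi,\qquad Z=a\xi/A,\qquad ds=d\ell/|\xi| .
\]
Let $\oint_t$ denote integration over $\{\psi=t\}$, oriented by $\xi^\perp$. Then $\mu_\psi(t):=\oint_tds$ is the derivative of $|\{\psi<t\}|$. Since $Z\cdot\nabla\psi=1$, the divergence theorem and the coarea formula give
\begin{equation}\label{ddt}
\frac d{dt}\oint_tf\,ds=\oint_t\dv(fZ)\,ds,\qquad f\in C^1 .
\end{equation}
In two dimensions, $Aa=a\xi\otimes a\xi+(\det a)\,\xi^\perp\otimes\xi^\perp$. Hence, up to smooth functions of $j\psi:=(x,y,\psi,\nabla\psi)$,
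\[
\dv Z\equiv\frac{a^{ij}\psi_{ij}}A-\frac{2D^2\psi(a\xi,a\xi)}{A^2}\equiv-\frac{L\psi-G}A+\frac{2\det a}{A^2}D^2\psi(\xi^\perp,\xi^\perp).
\]
Along a streamline, $D^2\psi(\xi^\perp,\xi^\perp)\,ds=\xi^\perp\cdot d\xi$ and $ds=|\xi|^{-2}\xi^\perp\cdot(dx,dy)$. So there is a smooth one-form $\omega$ on $Q\times[0,1]\times(\R^2\setminus\{0\})$, depending only on the data, such that
\[
\mu_\psi'=I_\psi-\oint_t\frac{L\psi-G}A\,ds,\qquad I_\psi(t):=\oint_t(j\psi)^*\omega .
\]
For the trivial data, $\omega=2|\xi|^{-4}\xi^\perp\cdot d\xi$. Define
\[
J_\psi(t)=\oint_t\frac{ds}A,\qquad \cF[\psi]=\frac{I_\psi-m'}{J_\psi},\qquad \cN(\psi)=L\psi-\cF[\psi](\psi)-G(\cdot,\psi).
\]
Then
\begin{equation}\label{key}
\mu_\psi'-m'=-\oint_t\frac{\cN(\psi)}A\,ds .
\end{equation}
Both $\mu_\psi$ and $m$ have integral one. Therefore \emph{$\psi$ solves the Problem if and only if $\cN(\psi)=0$, and in that case $F=\cF[\psi]$.}

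\begin{lemma}\label{gain}
Let $\psi\in C^2$ be non-stagnant and let $N=1+\|\psi\|_{C^2}$.
\begin{itemize}
\item[(a)] $\|\cF[\psi]\|_{C^1}\le CN^2$, where $C$ depends on the data and on positive upper and lower bounds for $|\nabla\psi|$ and $\mu_\psi$. Such bounds follow from bounds for $N$ and $1/\min|\nabla\psi|$.
\item[(b)] The map $\psi\mapsto\cF[\psi]$ is continuous from $C^2$ to $C^0$.
\item[(c)] For $k\ge2$ and $0<\beta<1$, $\|\cF[\psi]\|_{C^{k-1,\beta}}$ is bounded in terms of $\|\psi\|_{C^{k,\beta}}$ and $\min|\nabla\psi|$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $(j\psi)^*d\omega=q\,dx\wedge dy$. The function $q$ is a polynomial of degree at most two in $D^2\psi$, with coefficients depending smoothly on $j\psi$. Stokes' theorem for the $C^1$ map $j\psi$ gives $I_\psi'=\oint_tq\,ds$. No third derivative of $\psi$ appears. With \eqref{ddt} we get
\[
|I_\psi|+|J_\psi'|\le CN,\qquad|I_\psi'|\le CN^2,\qquad J_\psi\ge1/C .
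\]
Also, \eqref{ddt} bounds $|\mu_\psi'|/\mu_\psi$ in terms of $N$ and $\min|\nabla\psi|$, and $\int\mu_\psi=1$. This proves (a).

Now use a partition of unity and the local coordinates $(x,\psi)$ or $(y,\psi)$. They show that $\oint_tf\,ds$ depends continuously on $(f,\psi)\in C^0\times C^1$, uniformly in $t$. They also show that it is $C^{k-2,\beta}$ in $t$, with bounds, when $f\in C^{k-2,\beta}$ and $\psi\in C^{k,\beta}$. Applying the first fact to $I_\psi,J_\psi$ gives (b). Applying the second to $I_\psi',J_\psi'$ gives (c).
\end{proof}

Define $T\psi$ by
\[
L(T\psi)=\cF[\psi](\psi)+G(\cdot,\psi)\ \text{ in }Q,\qquad T\psi=y\ \text{ on }\pa Q,
\]
and let $U_n=\{\psi\in y+C^2_0:\|\psi\|_{C^2}<n,\ |\nabla\psi|>1/n\}$. On $\overline{U_n}$ the right side is bounded in $C^1$ and continuous into $C^0$, hence continuous into $C^{1/2}$. By the Schauder estimates, $T:\overline{U_n}\to y+C^2_0$ is continuous and compact. Along a smooth path of data, $T_\tau$ is Lipschitz in $\tau$, uniformly on $\overline{U_n}$. The fixed points of $T$ are the solutions of the Problem, and they are smooth by (c).

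\section{Proof of Proposition \ref{apriori}}\label{appB}

Put
\[
w=\psi_y,\qquad v=\log w,\qquad\sigma=\psi_x/w .
\]
Unmarked integrals and norms are over $Q$, with respect to $dx\,dy$. We have $\int w=1$, and $\sigma=0$ on the walls. The constraint \eqref{area} reads
\begin{equation}\label{mean}
\int_\T h(x,t)\,dx=M(t),\qquad\text{so that}\qquad\int_\T\frac{dx}{w(x,h(x,t))}=m(t).
\end{equation}
The hypothesis is used in two places. Every term containing $a^{11}_y$ or $c^1_y$ either vanishes or is estimated using $|\sigma|\le K$. The sign of $G_y$, or the bound on $\sigma$, is used at the end of Step 2.

\subsection*{Step 1: the energy}
Let $\zeta=y-M(\psi)$, which vanishes on the walls. By \eqref{mean},
\[
\int F(\psi)w\zeta=\iint F(t)\,(h-M(t))\,dx\,dt=0 .
\]
Hence $\int w\zeta L\psi=O(1)$. In both cases $a_y^{ij}\psi_i\psi_j=O(w|\nabla\psi|)$, and so
\[
wL\psi=\pa_i(a^{ij}\psi_jw)-\tfrac12\pa_yA+O(w|\nabla\psi|).
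\]
Integrating by parts, with $\nabla\zeta=e_2-m(\psi)\nabla\psi$, gives
\[
\frac12\int A\,(1+m(\psi)w)\le C+C\int w|\nabla\psi|\le C+C\Big(\int w|\nabla\psi|^2\Big)^{1/2}.
\]
Therefore $\|\nabla\psi\|_2\le C$.

\subsection*{Step 2: $\log\psi_y$ is bounded in $H^1$}
Differentiate \eqref{main} in $y$ and divide by $w$. Since $\psi_{xx}/w=\sigma_x+\sigma v_x$, we obtain
\begin{equation}\label{veq}
\pa_i(a^{ij}v_j)+\pa_x(a^{11}_y\sigma)+a^{ij}v_iv_j=F'(\psi)+\frac{G_y}w+O(1+|\nabla v|).
\end{equation}
We integrate this against $1/m(\psi)$. By \eqref{area}, the term containing $F'$ contributes exactly $F(1)-F(0)$.

On the wall $y=k\in\{0,1\}$ we have $\psi_x=\psi_{xx}=0$, so \eqref{main} gives
\[
a^{2j}v_j=\frac{F(k)+G}w-c^2-a^{12}v_x .
\]
By \eqref{mean} and the trace and Poincar\'e inequalities,
\[
\frac1{m(k)}\int_{y=k}a^{2j}v_j\,dx=F(k)+O(1)+\frac1{m(k)}\int_{y=k}a^{12}_x\,(v-\bar v)\,dx=F(k)+O(1+\|\nabla v\|_2),
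\]
where $\bar v=\int v$. Thus the boundary terms cancel $F(1)-F(0)$. The terms in which a derivative falls on $1/m(\psi)$ are $O(\int(1+|\nabla v|)|\nabla\psi|)$. Using Step 1, we arrive at
\[
\|\nabla v\|_2^2\le C(1+\|\nabla v\|_2)+C\int\frac{(G_y)_+}w .
\]
Under \textbf{(V)} the last term vanishes. If instead $|\sigma|\le K$, we use $\max_xh_t\le m+\int_\T|h_{xt}|\,dx$ to get
\[
\int\frac1w=\iint h_t^2\,dx\,dt\le C+C\iint|h_{xt}|\,dx\,dt=C+C\int|v_x-\sigma v_y|\le C(1+\|\nabla v\|_2).
\]
In both cases $\|\nabla v\|_2\le C$. Since $\int e^v=1$, Jensen's inequality and Lemma \ref{trud} give $|\bar v|\le C$, and then
\begin{equation}\label{moments}
\|w\|_p+\|1/w\|_p\le C_p\qquad\text{for all }p<\infty .
\end{equation}

\subsection*{Step 3: the slope}
We use a weighted equation for $\sigma$, familiar for $L=\Delta$ from work on De Giorgi's conjecture \cite{GG}. Applying $w\pa_x-\psi_x\pa_y$ to \eqref{main} removes $F$:
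\begin{equation}\label{seq}
a^{ij}\pa_i(w^2\sigma_j)+w^2c^i\sigma_i=w(G_x-a_x^{ij}\psi_{ij}-c^i_x\psi_i)-\psi_x(G_y-a_y^{ij}\psi_{ij}-c^i_y\psi_i).
\end{equation}
In both cases it follows that $R:=\pa_i(w^2a^{ij}\sigma_j)$ satisfies
\[
|R|\le Cw^2|\nabla\sigma|+Cw^2(1+|\sigma|)f,\qquad f=1+|\nabla v|+1/w,\qquad\|f\|_2\le C .
\]

Let $E=\|w\nabla\sigma\|_2$. By \eqref{moments}, $\|\nabla\sigma\|_s\le C_sE$ for $s<2$. Hence $\|\sigma\|_p+\|\nabla\psi\|_p\le C_p(1+E)$ for all $p<\infty$. Testing with $\sigma$ and using Step 1,
\[
E^2\le C\int|\nabla\psi|^2f\le C\|\nabla\psi\|_4^2\le C\|\nabla\psi\|_2^{2/3}\|\nabla\psi\|_8^{4/3}\le C(1+E)^{4/3}.
\]
So $E\le C$ and $\|R\|_{3/2}\le C$. Solve $\Delta\Phi=R$ with $\Phi=0$ on the walls. Then $\|\nabla\Phi\|_6\le C$, so $\|\nabla\Phi/w\|_4\le C$, and
\[
\pa_i(w^2a^{ij}\sigma_j-\Phi_i)=0 .
\]
Reflect $\sigma,\Phi,a^{12}$ oddly and $w,a^{11},a^{22}$ evenly across the walls. The last equation then holds weakly in $\R^2$, with doubly periodic functions.

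Write $\langle\cdot\rangle_B$ for the mean over $B$. For concentric discs $B_r\subset B=B_{2r}$ with $r\le1$, Caccioppoli's inequality reads
\[
\langle w^2|\nabla\sigma|^2\rangle_{B_r}\le Cr^{-2}\langle w^2|\sigma-\langle\sigma\rangle_B|^2\rangle_B+C\langle|\nabla\Phi/w|^2\rangle_B .
\]
Let $w_B=\exp\langle v\rangle_B$. By Step 2 and Lemma \ref{trud}, $\langle(w/w_B)^{\pm12}\rangle_B\le C$ uniformly in $B$. The H\"older and Sobolev--Poincar\'e inequalities therefore give
\begin{align*}
\langle w^2|\sigma-\langle\sigma\rangle_B|^2\rangle_B^{1/2}&\le Cw_B\langle|\sigma-\langle\sigma\rangle_B|^4\rangle_B^{1/4}\\
&\le Crw_B\langle|\nabla\sigma|^{4/3}\rangle_B^{3/4}\le Cr\langle|w\nabla\sigma|^{3/2}\rangle_B^{2/3}.
\end{align*}
So Lemma \ref{gehring} applies to $w|\nabla\sigma|$. With \eqref{moments} it yields $\|\nabla\sigma\|_{p_0}\le C$ for some $p_0>2$. In particular $\sigma$ is bounded in a H\"older space.

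\subsection*{Step 4: no stagnation}
Let $V(x,t)=v(x,h(x,t))$. Then
\[
V_x=v_x-\sigma v_y=\sigma_y,\qquad V_t=v_y/w .
\]
Fix $p\in(2,p_0)$. By Steps 2 and 3 and \eqref{moments}, $V_x$ is bounded in $L^p(dx\,dt)$, and $V_t$ is bounded in $L^s(dx\,dt)$ for every $s<2$. Choose $\alpha\in(1/p,1/2)$ and then $s<2$ with $1/s<1-\alpha$. Reflect $V$ evenly in $t$. On a rectangle $B$ with sides $r^\alpha$ in $x$ and $r^{1-\alpha}$ in $t$, where $r\le1$, Poincar\'e's inequality gives
\[
\langle|V-\langle V\rangle_B|\rangle_B\le C\big(r^{\alpha-1/p}+r^{1-\alpha-1/s}\big).
\]
Both exponents are positive. Summing over dyadic $r$, as in Campanato's theorem, bounds a H\"older seminorm of $V$. Since $\int_\T e^{-V}dx=m(t)$, the function $V$ itself is bounded. Now $\nabla\psi=e^{V(x,\psi)}(\sigma,1)$. Hence, for some $\beta>0$,
\[
1/C\le w\le C,\qquad\|\psi\|_{C^{1,\beta}}\le C .
\]

\subsection*{Step 5: higher derivatives}
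Let $N=1+\|\psi\|_{C^2}$, and parametrize the streamlines by $x$. Up to a bounded term, $I_\psi(t)$ is a finite sum of integrals $\int_\T f_1f_2'\,dx$, where $f_1,f_2$ are bounded in $C^\beta(\T)$ and $|f_2'|\le CN$. Mollify $f_1$ at scale $r$ and integrate the smooth part by parts. This gives $|I_\psi|\le C(r^\beta N+r^{-1})$ for all $r\le1$.

Since $F=\cF[\psi]$ and $\mu_\psi=m$, optimizing in $r$ and using Lemma \ref{gain}(a) gives
\[
\|F\|_{C^0}\le CN^{1/(1+\beta)},\qquad\|F\|_{C^1}\le CN^2 .
\]
By interpolation, $\|F\|_{C^{\beta'}}\le CN^{\kappa}$ with $\kappa<1$ if $\beta'>0$ is small. The Schauder estimate now gives $N\le1+\|\psi\|_{C^{2,\beta'}}\le CN^\kappa$. So $\psi$ is bounded in $C^{2,\beta'}$. Lemma \ref{gain}(c) and the Schauder estimates give all higher bounds by induction. \qed

\section{Proof of Theorems \ref{thmV} and \ref{thmC}}\label{appC}

We assume \eqref{norm} throughout.

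\subsection{Proof of Theorem \ref{thmV}}
Join the trivial data to the given data by a segment. Hypothesis \textbf{(V)} holds along it. By Proposition \ref{apriori}, for large $n$ all non-overturning solutions along the segment lie in the open set
\[
U_n^+=\{\psi\in U_n:\psi_y>1/n\}.
\]
So there are no fixed points on $\pa U_n^+$, and the Leray--Schauder degree of $\mathrm{Id}-T$ on $U_n^+$ equals its value for the trivial data.

For the trivial data, replace $\cF$ by $s\cF$ with $s\in[0,1]$. A fixed point in $\overline{U_n^+}$ is smooth, and \eqref{seq} becomes $\dv(w^2\nabla\sigma)=0$. Hence $\sigma=0$ and $\nabla\psi$ is constant on streamlines. This gives $\cF[\psi]=0$, and so $\psi=y\in U_n^+$. At $s=0$ the map is constant, equal to $y$. Thus the degree is one, and the given problem has a solution in $U_n^+$. \qed

\subsection{Compactness}

\begin{lemma}\label{compact}
Let $(\tau_n,\psi_n)$ be solutions along a smooth path of data. If no subsequence reverses, then a subsequence converges in $C^\infty$ to a non-stagnant solution.
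\end{lemma}

\begin{proof}
There is $r\in(0,1)$ such that $|\nu_n(z)+\nu_n(z')|\ge r$ whenever $|z-z'|\le r$ and $n$ is large. Cover $Q$ by finitely many connected, relatively open sets $B$ of diameter at most $r$. Each $\nu_n(B)$ is connected, so it is an arc of length at most $\pi-r$. Pass to a subsequence along which the midpoints of these arcs converge, and glue the limits with a partition of unity. After discarding finitely many terms, we obtain one smooth vector field $X$ with
\[
X\cdot\nabla\psi_n\ge c|\nabla\psi_n|\quad\text{for all }n,\qquad c>0 .
\]
The flow of $X/(X\cdot\nabla\psi_1)$ from the bottom wall defines coordinates on $Q$ in which $X$ is a positive multiple of $\pa_y$. The normalization \eqref{norm} preserves this property. In these fixed coordinates $|\pa_x\psi_n|\le K\pa_y\psi_n$ for all $n$, and Proposition \ref{apriori} applies.
\end{proof}

\subsection{Linearization}

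\begin{lemma}\label{diff}
The map $T$ is Fr\'echet differentiable in $C^2$ at a solution $\psi_0$. Its derivative is the compact operator $T'\phi=L^{-1}[\Lambda\phi+(\cF'\phi)(\psi_0)]$, where $\cF':C^2_0\to C^1[0,1]$ is bounded and linear.
\end{lemma}

\begin{proof}
Both $I_\psi$ and $J_\psi$ are integrals of smooth one-forms over the lifted streamlines $j\psi(\{\psi=t\})$. This description survives a change of coordinates, so in order to expand them we may assume $\psi_0=y$.

Let $\psi=y+\phi$ with $\|\phi\|_{C^2}=\ve$ small. Then $h=t-\phi(x,t)+O(\ve^2)$ and $h_x=O(\ve)$. The lifted streamline
\[
\Gamma(x)=(x,h,t,e_2+\nabla\phi(x,h))
\]
differs from $\Gamma_0(x)=(x,t,t,e_2)$ by $O(\ve)$ in $C^1$. In $C^0$, the difference is $\dot\Gamma+O(\ve^2)$, where $\dot\Gamma=(0,-\phi,0,\nabla\phi)(x,t)$. Taylor's formula and one integration by parts give, for any smooth one-form $\omega$,
\[
\oint_\Gamma\omega=\oint_{\Gamma_0}\omega+\int_\T d\omega(\dot\Gamma,\Gamma_0')\,dx+O(\ve^2).
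\]
The linear term involves only $\phi$ and $\nabla\phi$, so it is bounded from $C^2$ to $C^1[0,1]$. Hence $\cF[\psi]=F_0+\cF'\phi+O(\ve^2)$ uniformly, with $\cF'$ as claimed.

It follows that
\[
\cF[\psi](\psi)+G(\cdot,\psi)-F_0(\psi_0)-G(\cdot,\psi_0)-\Lambda\phi-(\cF'\phi)(\psi_0)
\]
is $O(\ve^2)$ in $C^0$. It is bounded in $C^1$ by Lemma \ref{gain}(a), and so it is $O(\ve^{3/2})$ in $C^{1/4}$. The Schauder estimate completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Put $\cN'\phi=L(\mathrm{Id}-T')\phi=(L-\Lambda)\phi-(\cF'\phi)(\psi_0)$. The derivative of $|\{\psi_0+\ve\phi<t\}|$ at $\ve=0$ is $-P\phi(t)$. Linearizing \eqref{key} therefore gives
\begin{equation}\label{lin}
(P\phi)''=P(A^{-1}\cN'\phi),\qquad P\phi(0)=P\phi(1)=0,\qquad\phi\in C^2_0 .
\end{equation}
Note also that $P(A^{-1}f(\psi_0))=J_{\psi_0}f$ vanishes only if $f=0$. Hence $\cN'\phi=0$ if and only if $P\phi=0$ and $(L-\Lambda)\phi$ is a function of $\psi_0$. By the Fredholm alternative, \textbf{(H)} is equivalent to the invertibility of $\mathrm{Id}-T'$ on $C^2_0$. The range of this operator is closed. So \textbf{(H)} holds as soon as the range contains $L^{-1}q$ for every smooth $q$.

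\emph{Part (1).} Fix a smooth $q$, and let $k$ solve $k''=P(A^{-1}q)$ with $k(0)=k(1)=0$.

If (H1) and (H3) hold, there are $f$ and $\phi\in C_0^2$ with $(L-\Lambda)\phi=q+f(\psi_0)$ and $P\phi=k$. Then $\cN'\phi-q$ is a function of $\psi_0$, and it vanishes by \eqref{lin}. Thus \textbf{(H)} holds.

Next suppose that solutions $\psi_\tau=\psi_0+O(\tau)$ exist along every path. Use the path $G+\tau q$, $M-\tau k$ for small $\tau$. By the definition of $\cF$,
\[
T_\tau\psi-T_0\psi=\tau L^{-1}[q-f_\psi(\psi)],\qquad f_\psi=\frac1{J_\psi}\Big(\oint_t\frac qA\,ds-k''\Big).
\]
Here $f_{\psi_0}=0$, and $L^{-1}[f_\psi(\psi)]$ is continuous in $\psi$. Therefore
\[
(\mathrm{Id}-T')(\psi_\tau-\psi_0)=\tau L^{-1}q+o(\tau).
\]
So $L^{-1}q$ lies in the closed range, and \textbf{(H)} holds.

Conversely, assume \textbf{(H)}. In a small ball around $\psi_0$ we have $\|\psi-\psi_0\|_{C^2}\le C\|\psi-T_0\psi\|_{C^2}$, and $\psi_0$ has index $\pm1$ by Lemma \ref{LS}. Since $T_\tau-T_0=O(\tau)$, the map $T_\tau$ has a fixed point in this ball for small $\tau$. Its distance from $\psi_0$ is $O(\tau)$.

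\emph{Part (2).} If (iii) fails, then $\mathcal C$ is compact by Lemma \ref{compact}. Hence $\mathcal C\subset[0,1]\times U_n$ for some $n$. By Lemma \ref{LS}, either (ii) holds or $\mathcal C$ reaches $\tau=1$. In the latter case (i) holds by connectedness. \qed

\section{Classical Estimates and Degree}\label{appD}

Besides the Schauder and $L^p$ estimates for the Dirichlet problem \cite[Chapters 6 and 9]{GT}, we use three standard results. The first is a consequence of Trudinger's inequality \cite[Chapter 7]{GT} and scaling.

\begin{lemma}\label{trud}
Let $B$ be a disc or $Q$, and suppose that $\|\nabla v\|_{L^2(B)}\le C_0$. Then for every $p<\infty$ we have $\langle e^{p|v-\langle v\rangle_B|}\rangle_B\le C(p,C_0)$, independently of the radius.
\end{lemma}

The second is Gehring's lemma, in the form given by Giaquinta and Modica \cite[Chapter V, Proposition 1.1]{G}.

\begin{lemma}\label{gehring}
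Let $f,q\ge0$ be doubly periodic on $\R^2$, with $\|f\|_2+\|q\|_4\le C_0$ on a period cell. Suppose that
\[
\langle f^2\rangle_{B_r}\le C_0\langle f^{3/2}\rangle_{B_{2r}}^{4/3}+C_0\langle q^2\rangle_{B_{2r}}
\]
for all concentric discs with $r\le1$. Then $\|f\|_p\le C$, where $p>2$ and $C$ depend only on $C_0$ and the periods.
\end{lemma}

The third is the Leray--Schauder index formula and continuation principle \cite{D,R}.

\begin{lemma}\label{LS}
Let $U$ be a bounded open subset of a Banach space, and let $(\tau,\psi)\mapsto T_\tau\psi$ be continuous and compact on $[0,1]\times\overline U$. Suppose that $T_0$ is differentiable at a fixed point $\psi_0\in U$ and that $\mathrm{Id}-T_0'(\psi_0)$ is invertible. Then $\psi_0$ is an isolated fixed point of $T_0$, of index $\pm1$. The component of $(0,\psi_0)$ in $\{(\tau,\psi):T_\tau\psi=\psi\}$ meets $\{\tau=1\}$, or meets $[0,1]\times\pa U$, or contains another point with $\tau=0$.
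\end{lemma}

\end{document}
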